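\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\e}{\epsilon}

\theoremstyle{plain}
\newtheorem*{Gluck}{Gluck's Theorem}
\newtheorem*{Mont}{Montesinos' Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Knots versus exteriors:\\ tori in the 4--sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At most two 2--knots can have the same exterior, and a knotted surface of genus at least two is determined by its exterior. Larson asked what happens for tori. We construct infinitely many topologically distinct prime tori in the standard 4--sphere whose exteriors are diffeomorphic. In fact, every homology sphere obtained by Dehn filling their common exterior is the standard 4--sphere. The main tool is a light bulb theorem for certain tori whose dual spheres may have twisted normal bundles. It also shows that twisting along companion tori of winding number one produces deform-spun knots with standard Gluck twists.
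\end{abstract}

\maketitle

\section{Introduction and results}

Manifolds and maps are smooth unless we say otherwise. A knot in $S^3$ is determined by its exterior \cite{GL}, and one dimension higher there is the following result \cite{Gluck}:

\begin{Gluck}
Up to diffeomorphism of pairs, at most two $2$--spheres in $S^4$ have a given exterior.
\end{Gluck}

Here the \emph{exterior} is the complement of an open tubular neighborhood. Gordon showed that the bound is attained \cite{Gordon}. For tori, Larson asked in \cite[Sec.3]{Larson} whether there exist distinct tori in $S^4$ with the same complement, and whether there can be infinitely many. In this paper we show that the answer to both questions is yes.

If $X$ is a $4$--manifold with boundary $T^3$, a \emph{Dehn filling} of $X$ is a closed manifold $X\cup(T^2\times D^2)$, and its \emph{core} is the torus $T^2\times 0$. We call a torus in $S^4$ \emph{prime} if, whenever it is the connected sum of a locally flat torus and a locally flat $2$--sphere, the sphere is topologically unknotted.

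\begin{thm}\label{thm:main}
There is a compact $4$--manifold $X$ with boundary $T^3$ whose Dehn fillings with the homology of $S^4$ form a family $X_{j,k}$, $(j,k)\in\Z^2$, with the following properties.
\begin{enumerate}
\item Every $X_{j,k}$ is diffeomorphic to $S^4$. Its core is therefore a torus $T_{j,k}\subset S^4$ with exterior $X$.
\item For each $j$ there is at most one $j'\neq j$ such that some $(S^4,T_{j,k})$ is homeomorphic to some $(S^4,T_{j',k'})$.
\item Every $T_{j,k}$ is prime.
\end{enumerate}
In particular, infinitely many topologically distinct prime tori in $S^4$ have diffeomorphic exteriors.
\end{thm}

\begin{rem}
Among closed orientable surfaces, only the torus can behave in this way. If $\Sigma$ has genus at least two, every diffeomorphism of $\Sigma\times S^1$ is isotopic to one that preserves the circle fibers \cite{Wald}, and so extends over $\Sigma\times D^2$. Hence such a surface is determined by its exterior. We do not decide how $T_{j,k}$ depends on $k$.
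\end{rem}

\subsection{A light bulb theorem for twisted duals}

The main difficulty in Theorem~\ref{thm:main} is to recognize the smooth structure of the fillings. For this we use an argument that resembles one step in the approach of Schneiderman and Teichner \cite{ST} to Gabai's 4--dimensional light bulb theorem \cite{Gabai}.

Let $K$ be a knot in the interior of a compact oriented $3$--manifold $Y$, with closed tubular neighborhood $\nu K$ and exterior $E_K$. Push a meridian of $K$ into the interior of $E_K$ and regard it as a circle in $E_K\times\{1\}\subset E_K\times S^1$. For $\e\in\{0,1\}$ define
\[
N^\e(K):=\text{the result of surgery on this circle in }E_K\times S^1,
\]
where $\e=0$ denotes the framing that extends over the meridional disk of $K$ and $\e=1$ denotes the other framing. Thus $N^\e(K)$ is the exterior of the torus $K\times S^1$ in the connected sum of $Y\times S^1$ with an $S^2$--bundle over $S^2$. This torus has two disjoint dual spheres, each meeting it in one point, with self-intersection numbers $\e$ and $-\e$.

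A diffeomorphism $N^\e(K)\to N^\e(K')$ is \emph{admissible} if it is the identity on $\partial Y\times S^1$ and equals $f\times\id$ on $\partial\nu K\times S^1$, for an orientation-preserving diffeomorphism $f:\nu K\to\nu K'$. Such a map extends to a diffeomorphism that carries one torus to the other.

\begin{thm}\label{thm:LBT}
Let $P$ be a knot of winding number one in the solid torus $V$, and let $S$ be the core of $V$. For both values of $\e$ there is an admissible diffeomorphism $N^\e(P)\to N^\e(S)$.
\end{thm}

The interesting case is $\e=1$. The theorems of \cite{Gabai,ST} need a dual with trivial normal bundle, and Schwartz showed that they fail in general without one \cite{Schwartz}. Note that we obtain a diffeomorphism and make no claim about isotopy.

\subsection{A consequence of Theorem~\ref{thm:LBT} and a limit to it}

Let $\varphi$ be a diffeomorphism of the exterior of a knot $K\subset S^3$ that fixes the boundary. Litherland associates to it a \emph{deform-spun} $2$--knot $K_\varphi\subset S^4$ \cite{Lith}.

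\begin{cor}\label{cor:gluck}
Let $\nu K\subset V_1\subset\dots\subset V_r\subset S^3$ be nested solid tori, each of winding number one in the interior of the next. If $\varphi$ is a product of Dehn twists, in arbitrary directions, along the tori $\partial V_i$ and along a boundary-parallel torus, then the Gluck twist on $K_\varphi$ is diffeomorphic to $S^4$.
\end{cor}

For twists along the boundary-parallel torus alone and $K$ of unknotting number one, this is due to Naylor and Schwartz \cite{NS}; see \cite{Dukes} for a repair of one ingredient. Corollary~\ref{cor:gluck} allows twists along essential tori.

One might expect that $N^1(K)$ only depends on the homotopy class of $K$. An Arf invariant shows that this is false:

\begin{prop}\label{prop:Wh}
Let $\Wh\subset V$ be the Whitehead pattern and let $O\subset V$ be an unknot in a ball. There is no admissible diffeomorphism $N^1(\Wh)\to N^1(O)$.
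\end{prop}

\subsection{Outline of the proof of Theorem~\ref{thm:main}}

The key step in \cite{ST} starts from a meridional disk, which is useless as a cap because it meets the surface. Tubing it into the dual sphere turns it into a framed cap, and the existence of this cap shows that the result of a Whitney move does not depend on the Whitney disk.

We construct a similar cap for a band of the knot $K$. A disk that cuts across the band meets $K\times S^1$ in two points. We remove one point with each of the two duals, and the twistings $\e$ and $-\e$ cancel. The resulting framed cap shows that $N^\e(K)$ only sees the band as a framed arc in a $4$--manifold, so the band may be passed through itself. An induction shows that such moves take every knot of winding number one to the core. This proves Theorem~\ref{thm:LBT} in Section~\ref{sec:LBT}.

The manifold $X$ is built in Section~\ref{sec:standard} from two pieces of the form $(\text{hyperbolic $3$--manifold})\times S^1$, glued so that their circle factors do not match. Each piece has a ``shear'' which undoes a change of filling, and Theorem~\ref{thm:LBT} lets us remove the pieces one after the other. The two shears do not fit together to an automorphism of $\pi_1X$, and in Section~\ref{sec:distinct} this distinguishes the tori.

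\subsection{Related work}

Montesinos proved that the homology sphere fillings of the exterior of the unknotted torus are standard \cite{Mont}. Surgeries on spun tori were studied by Iwase \cite{Iwase} and Larson \cite{Larson}. Our construction is modeled on Plotnick's gluings of twins to products $E_K\times S^1$ \cite{Plot}, and the use of infinitely many inequivalent normal generators of one group goes back to his work on disk knots \cite{Plot2}.

Naylor and Schwartz observed that two spheres obtained by compressing a torus along disks with the same boundary have the same Gluck twist \cite{NS}. Our Proposition~\ref{prop:pass} is a relative of that observation. Parallel vanishing cycles of opposite framings were used by Tange to standardize certain knot surgeries \cite{Tange}, following Akbulut \cite{Akbulut}. Changing a knot in the presence of a $1$--handle appears in work of Satoh \cite{Satoh}, and the non-orientable band moves that we use are those of \cite{HNT}.

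\section{Preliminaries on fillings and bands}

\subsection{Dehn fillings and twin fillings}

Let $\mathbb T\cong T^3$ be a boundary component of a $4$--manifold $W$. A Dehn filling of $\mathbb T$ is determined by the primitive class $\pm a\in H_1\mathbb T$ that bounds the $D^2$--factor. Indeed, diffeomorphisms of $T^3$ are isotopic to linear maps \cite{Wald}, and linear maps that preserve $\pm a$ extend over $T^2\times D^2$. We also use that homotopic circles in a $4$--manifold are isotopic.

\begin{defn}
Let $\Lambda\cong\Z^2$ be a direct summand of $H_1\mathbb T$. A \emph{twin filling of type $\Lambda$} consists of the Dehn filling along $a$, followed by surgery with either framing on a circle in $\mathbb T$ representing $c$, where $(a,c)$ is some basis of $\Lambda$.
\end{defn}

The circle can be pushed into a collar in $W$, so the two operations may be done in either order. It can also be pushed to the core of the filling.

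Let $\Tw$ be the result of surgery on $S^1\times 1\times 0\subset S^1\times S^1\times D^2$ with the product framing, and let $c,d,a$ be the classes of the three circle factors of its boundary. This is the exterior of the unknotted torus in $S^4$. It is also Montesinos' \emph{twin}, a regular neighborhood of two spheres in $S^4$ that meet twice, and $a$ and $c$ are the meridians of these spheres. We use \cite[Thm.5.3]{Mont} in the following form.

\begin{Mont}
A linear automorphism of $\partial\Tw$ extends over $\Tw$ if and only if it preserves $\langle a,c\rangle$ and permutes the classes $a$ and $c$ modulo $2$.
\end{Mont}

\begin{lem}\label{lem:twin}
Let $u\in\Lambda$ be primitive. Every twin filling of type $\Lambda$ is diffeomorphic, by the identity on $W$, to one whose surgery circle represents $u$.
\end{lem}

\begin{proof}
Write $\Tw(a,c)$ for the twin filling with the product framing. The diffeomorphism $(x,y,z)\mapsto(x,y,xz)$ of $S^1\times S^1\times D^2$ changes the framing of $S^1\times1\times0$ and takes $c$ to $c+a$. So every twin filling has the form $\Tw(a,c)$. By Montesinos' theorem, it only depends on the subset $\{a,c\}$ of $\Lambda/2\Lambda$.

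If $u$ is congruent to one of $a,c$ modulo $2$, complete it to a basis $(v,u)$ with $v$ congruent to the other one. Then the filling is $\Tw(v,u)$. Otherwise $u\equiv a+c$, and for any basis $(v,u)$ the filling is $\Tw(v,u+v)$. After Dehn filling along $v$, the circles $u+v$ and $u$ are isotopic.
\end{proof}

\subsection{Bands and self-passes}

A \emph{band} on a link $L\subset\inte Y$ is an embedded rectangle $b$ that meets $L$ exactly in two opposite edges, its \emph{feet}. The link $L_b$ is obtained from $L$ by replacing the feet by the other two edges. We impose no condition on orientations. The \emph{core} of $b$ is the arc in $b$ that joins the midpoints of the feet.

Let $\delta$ be an arc that meets $L\cup b$ only in its endpoints, which are two interior points of the core. Pushing a short segment of $b$ along $\delta$ and through the band at the other end gives a new band $b'$. The move can be carried out in any neighborhood of $b\cup\delta$, and its inverse is a move of the same kind.

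\begin{defn}
If $L_b$ is a knot, we say that $L_{b'}$ is obtained from it by a \emph{self-pass}. We write $\sim$ for the equivalence relation on knots in $Y$ generated by isotopies and self-passes.
\end{defn}

Equivalent knots are homotopic. Homotopic arcs in a $3$--manifold differ by isotopies and self-crossings, so any homotopy of the core of $b$ in $Y\smallsetminus L$, relative to its ends, is realized by isotopies and self-passes. We can also add two full twists of either sign to $b$: introduce a curl together with a compensating full twist, and then change the crossing in the curl.

\section{Proof of Theorem~\ref{thm:LBT}}\label{sec:LBT}

The theorem follows from Proposition~\ref{prop:pass}, which is $4$--dimensional, and Proposition~\ref{prop:core}, which is $3$--dimensional.

\subsection{A cap from two duals}

Let $K=L_b$ be a knot. Thicken $L\cup b$ to
\[
U=\nu L\cup\beta([0,1]\times D^2),
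\]
where $\beta$ is a $1$--handle in $E_L$ that follows the band. The belt disk $D=\beta(\frac12\times D^2)$ meets $K\subset\inte U$ in two points. Let $Q$ be the result of doing the surgery that defines $N^\e(K)$ inside $(U\smallsetminus\inte\nu K)\times S^1$. With $H=Y\smallsetminus\inte U$ we have
\[
N^\e(K)=(H\times S^1)\cup Q .
\]

\begin{lem}\label{lem:cap}
The circle $\partial D\times\{1\}$ bounds a properly embedded disk $\Delta\subset Q$ over which its product framing in $\partial U\times S^1$ extends.
\end{lem}

\begin{proof}
Let $\nu'K$ be a slightly larger tube than $\nu K$. The disk $D$ cuts $\partial\nu'K$ into two annuli. Let $A$ be one of them and put
\[
\Sigma=(D\smallsetminus\inte\nu'K)\cup A\subset (U\smallsetminus\nu K)\times\{1\}.
\]
This is a punctured torus or Klein bottle. The core of $A$ is a meridian of $K$, and we take it as the surgery circle.

Choose a neighborhood $S^1\times D^3$ of this circle with coordinates $(x,y,z)$ on $D^3$, such that $x$ is normal to $A$ in $Y$, $y$ is the direction of the circle factor of $Y\times S^1$, and $z$ runs along $A$. The surgery removes this neighborhood and glues in $D^2\times S^2$ by
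\[
(\theta,p)\mapsto(\theta,r_{\e\theta}(p)),
\]
where $r_\theta$ is rotation about the $z$--axis. The poles $p_\pm$ are fixed by the rotations. So the two disjoint disks $D^2\times p_\pm$ close up $\Sigma\smallsetminus\inte(S^1\times D^3)$ to an embedded disk $\Delta$.

The vector field in the direction of the circle factor is normal to the planar part of $\Delta$, and it defines the product framing on $\partial\Delta$. Along $\partial D^2\times p_\pm$ it reads $r_{-\e\theta}(\partial_y)\in T_{p_\pm}S^2$. A rotation turns the tangent planes at the two poles in opposite senses with respect to the orientation of $S^2$. The obstructions to extending the field over the two disks are therefore $\e$ and $-\e$, and the relative Euler number of $\Delta$ is zero.
\end{proof}

\subsection{Self-passes preserve $N^\e$}

\begin{prop}\label{prop:pass}
If $K\sim K'$, then there is an admissible diffeomorphism $N^\e(K)\to N^\e(K')$.
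\end{prop}

\begin{proof}
This is clear for isotopies, so let $K=L_b$ and $K'=L_{b'}$ differ by a self-pass. The corresponding $1$--handles are joined by a regular homotopy $\beta_t:[0,1]\times D^2\to E_L$ that is fixed near the ends. It fails to be injective only while one short segment of the handle passes through another. The abstract pair $(U,K)$ is the same for $\beta_0$ and $\beta_1$, so we may use the same $Q$ and $\Delta$ for both.

Write $S^1=I\cup I'$ as a union of two arcs, with $1\in\inte I$ and $I'$ short. By Lemma~\ref{lem:cap}, a tubular neighborhood of $\Delta$ is a $2$--handle $h=[0,1]\times D^2\times I$ that meets $\partial U\times S^1$ in $[0,1]\times\partial D^2\times I$ by the obvious map. Let $Q'$ be the closure of $Q\smallsetminus h$.

Attaching $h$ to $H\times S^1$ has the same effect as putting back $\beta_0([0,1]\times D^2)\times I$. Hence
\begin{equation}\tag{$*$}
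N^\e(K)\cong\overline{(E_L\times S^1)\smallsetminus\widehat\beta_0([0,1]\times D^2\times I')}\ \cup\ Q',
\end{equation}
where $\widehat\beta_0=\beta_0\times\id$. The gluing is given by the inclusion on $\partial\nu L\times S^1$ and by $\widehat\beta_0$ on the rest. The same description holds for $K'$, with the same $Q'$ and with $\widehat\beta_1=\beta_1\times\id$.

The embeddings $\widehat\beta_0$ and $\widehat\beta_1$ are isotopic relative to the ends. Namely, put
\[
\widehat\beta_t(u,p,z)=\bigl(\beta_t(u,p),\,z\,e^{i\chi_t(u)}\bigr),
\]
where $\chi_t$ is supported near the moving segment, vanishes for $t=0,1$, and equals $\pi$ on that segment while it crosses the other one. Since $I'$ is short, each $\widehat\beta_t$ is an embedding.

Isotopy extension gives a diffeomorphism of $E_L\times S^1$ that fixes the boundary and carries $\widehat\beta_0$ to $\widehat\beta_1$. By $(*)$ it combines with the identity of $Q'$ to a diffeomorphism $N^\e(K)\to N^\e(K')$. On $\partial\nu K\times S^1$ this map comes from the identity of the abstract pair $(U,K)$, so it is admissible.
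\end{proof}

\subsection{Carrying a band along}

\begin{lem}\label{lem:carry}
Suppose that $K\sim K'$ and that $c$ is a band on $K$ for which $K_c$ is a knot. Then there is a band $c'$ on $K'$ with $K_c\sim K'_{c'}$.
\end{lem}

\begin{proof}
It suffices to treat one self-pass $K=L_b\to K'=L_{b'}$, guided by an arc $\delta$. We first isotope $c$, as a band on $K$, off $b\cup\delta$.

Shrink the feet of $c$ and slide them along $K$ into $K\smallsetminus b$. Make the core of $c$ transverse to $b$ and disjoint from $\delta$. Push each point of intersection with $b$ along an arc in $b$ that avoids the ends of $\delta$, until it falls off a foot of $b$. This is an isotopy in the complement of $K$, because the interiors of the feet of $b$ do not belong to $K$. Finally shrink $c$ towards its core.

Now $c$ is a band on $L$, and $K_c=(L_c)_b$. Performing the move on $b$ in a neighborhood of $b\cup\delta$ that misses $c$ is a self-pass from $(L_c)_b$ to $(L_c)_{b'}=K'_c$.
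\end{proof}

\subsection{Bands on the core}

\begin{lem}\label{lem:base}
Let $b$ be a band on the core $S\subset V$ such that $S_b$ is a knot of winding number $\pm1$. Then $S_b\sim S$.
\end{lem}

\begin{proof}
The feet cut $S$ into two arcs. Together with the core of $b$ they form two loops, of winding numbers $n$ and $1-n$ for some $n$. Since $S_b$ is connected, it traverses one of the arcs backwards, and its winding number is $\pm(2n-1)$. So one of the loops has winding number zero. By an isotopy preserving $S$ we make the corresponding arc $A\subset S$ short.

The group $\pi_1(V\smallsetminus S)\cong\Z^2$ is abelian, and its elements of winding number zero are the powers of the meridian of $S$. Rotating one foot around $S$ is an isotopy that changes the class of the core by a meridian. So we may assume that the core of $b$ is homotopic in $V\smallsetminus S$ to a short arc parallel to $A$.

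After self-passes, $b$ is then a short band parallel to $A$ with an odd number $q$ of half twists, and $S_b$ is the connected sum of $S$ with the $(2,q)$ torus knot. Adding pairs of full twists changes $q$ by multiples of $4$, so we can arrange $q=\pm1$. Then $S_b$ is isotopic to $S$.
\end{proof}

\subsection{Knots of winding number one}

\begin{lem}\label{lem:sequence}
For each knot $P\subset V$ of winding number one there are knots $S=K_0,K_1,\dots,K_n=P$, all of winding number $\pm1$, such that each is obtained from the previous one by a band move and an isotopy.
\end{lem}

\begin{proof}
Make $P$ disjoint from $S$. The two knots are homologous, so they cobound a connected oriented surface $\Phi\subset\inte V$, say of genus $g$. Let $w:H_1\Phi\to\Z$ be the winding number.

We claim that $w$ is the intersection number with an embedded arc $\gamma\subset\Phi$ from $S$ to $P$. Start with any such arc $\gamma_0$, oriented so that the two homomorphisms agree on the boundary. Their difference is then the intersection number with $k[u]$, for some integer $k$ and simple closed curve $u$. Let $u'$ be a curve that cobounds a pair of pants with $u$ and $P$. Then $u$ and $u'$ have the same class in $H_1(\Phi,\partial\Phi)$, and their intersection numbers with $\gamma_0$ differ by one. So the product of Dehn twists $t_u^{k}t_{u'}^{-k}$ changes the class of $\gamma_0$ by $\pm k[u]$. Applying this product or its inverse to $\gamma_0$ gives $\gamma$.

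The complement of $\gamma$ contains a subsurface of genus $g$ with one boundary component, on which $w$ vanishes. Attach a small half-twisted band to $\Phi$ along $P$. This does not change the isotopy class of $P$, and it adds a M\"obius band on which $w$ also vanishes. A torus summed with a projective plane is a sum of three projective planes. Hence the new surface contains $n=2g+1$ disjoint M\"obius bands $M_1,\dots,M_n$ with planar complement, whose cores all have winding number zero.

In the planar complement choose disjoint curves $K_i$ such that $K_{i-1}$, $K_i$ and $\partial M_i$ cobound a pair of pants, with $K_0=S$ and $K_n=P$. All $K_i$ have winding number $\pm1$. The region between $K_{i-1}$ and $K_i$ is a collar of $K_{i-1}$ with one band attached.
\end{proof}

\begin{prop}\label{prop:core}
Every knot $P\subset V$ of winding number one satisfies $P\sim S$.
\end{prop}

\begin{proof}
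Take the knots $K_i$ of Lemma~\ref{lem:sequence} and assume inductively that $K_{i-1}\sim S$. By Lemma~\ref{lem:carry} we have $K_i\sim S_b$ for some band $b$. The knot $S_b$ is homotopic to $K_i$, so it has winding number $\pm1$, and Lemma~\ref{lem:base} gives $K_i\sim S$.
\end{proof}

This completes the proof of Theorem~\ref{thm:LBT}. \hfill$\square$

\section{The manifold $X$ and its fillings}\label{sec:standard}

Let $P\subset V$ have winding number one, with exterior $E_P\subset V$. Let $m$ be the meridian of $V$ and $\ell$ a longitude on $\partial V$. Let $\mu$ be the meridian of $P$ and $\lambda$ the longitude of $P$ that is homologous to $\ell$ in $E_P$. Then $H_1E_P\cong\Z^2$ has basis $\mu=m$, $\lambda=\ell$. We write $s$ for the class of the circle factor of $E_P\times S^1$.

\subsection{Absorbing a pattern into a twin}

\begin{prop}\label{prop:absorb}
Let $x,y\in\Z$. A twin filling of $E_P\times S^1$ along $\partial\nu P\times S^1$ of type $\langle\mu+xs,\ s+y\lambda\rangle$ is diffeomorphic, by the identity on $\partial V\times S^1$, to a twin filling of a collar of $\partial V\times S^1$ of type $\langle m+xs,\ s+y\ell\rangle$.
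\end{prop}

\begin{proof}
Choose a map $\psi:E_P\to S^1$ of degree $x$ on $\mu$ and degree $0$ on $\ell$. The \emph{shear} $(p,z)\mapsto(p,\psi(p)z)$ of $E_P\times S^1$ takes $\mu$ to $\mu+xs$ and $m$ to $m+xs$, and it fixes $\lambda,\ell,s$. So it suffices to treat $x=0$.

By Lemma~\ref{lem:twin} we may take $\mu$ as the surgery circle. The manifold is then a Dehn filling of $N^\e(P)$, for some $\e$, along a class $s+y\lambda+t\mu$. Apply the admissible diffeomorphism of Theorem~\ref{thm:LBT}. It takes $\mu$ to $\pm\mu_S$ and $\lambda$ to $\pm\lambda_S$ plus a multiple of $\mu_S$, where $\mu_S,\lambda_S$ are the corresponding curves for $S$. The second sign is positive, because $\lambda$ and $\lambda_S$ are both homologous to $\ell$, which is fixed and has infinite order in $H_1N^\e(S)$.

So we obtain a Dehn filling of $N^\e(S)$ along a class $s+y\lambda_S+t'\mu_S$. Since $E_S\times S^1$ is a collar of $\partial V\times S^1$, this is a twin filling of type $\langle m,s+y\ell\rangle$.
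\end{proof}

\begin{cor}\label{cor:sphere}
Let $J\subset S^3$ be a knot with meridian $\mu$ and Seifert longitude $\lambda$. Every twin filling of $E_J\times S^1$ of type $\langle\mu+xs,\ s+y\lambda\rangle$ is diffeomorphic to $S^4$.
\end{cor}

\begin{proof}
Let $V$ be the exterior of a meridian of $J$, and let $\ell\subset\partial V$ bound a disk outside $V$. Then $J$ has winding number one in $V$, and $\lambda$ is homologous to $\ell$ in $V\smallsetminus J$. By Proposition~\ref{prop:absorb}, our manifold is obtained from $T^3\times I$ by a Dehn filling along $\ell$ at one end and a twin filling of type $\langle m+xs,s+y\ell\rangle$ at the other.

If $(a,c)$ is the basis that defines the twin filling, then $(\ell,a,c)$ is a basis of $H_1T^3$. So the two Dehn fillings give $S^3\times S^1$, and $c$ generates its fundamental group. Surgery on $\mathrm{pt}\times S^1$ gives $S^4$ for both framings, since a loop of rotations of $S^2$ extends over the $3$--ball.
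\end{proof}

\subsection{The construction}\label{sec:X}

Choose $P\subset V$ of winding number one such that $E_P$ is hyperbolic; such knots exist by \cite{Myers}. Replacing $\ell$ by $\ell+tm$ replaces $\lambda$ by $\lambda+t\mu$. By Thurston's hyperbolic Dehn surgery theorem \cite{Thurston}, we can therefore choose $\ell$ so that the Dehn filling $M$ of $E_P$ along $\lambda$ is hyperbolic, with the single cusp $\partial V$.

Let $J\subset S^3$ be any hyperbolic knot. Identify $\partial E_J$ with $\partial V$ so that $m$ and $\ell$ are its meridian and Seifert longitude, and write $s'$ for the circle factor of $E_J\times S^1$. Define
\[
W=(E_P\times S^1)\cup(E_J\times S^1),
\]
glued by the linear map that preserves $m$ and $\ell$ and satisfies
\begin{equation}\tag{$**$}
s'=s+2\ell .
\end{equation}

\begin{defn}
The manifold $X$ is obtained from $W$ by surgery, with either framing, on a circle representing $C=s+\lambda$ in a collar of $\partial W=\partial\nu P\times S^1$.
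\end{defn}

The inclusion $\partial V\to E_P$ is an isomorphism on $H_1$. So $H_1W\cong H_1(E_J\times S^1)$ has basis $\mu,s$, and $\lambda=0$ in this group. Hence $H_1X\cong\Z$ is generated by $\mu$. The classes $\mu,\lambda,C$ form a basis of $H_1(\partial X)$, so a Dehn filling of $X$ has trivial first homology exactly if it is done along one of the classes
\[
\pm\alpha_{j,k},\qquad \alpha_{j,k}=\mu+j\lambda+kC .
\]
Let $X_{j,k}$ be this filling.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
The manifold $X_{j,k}$ is a twin filling of $W$ of type
\[
\langle\mu+j\lambda,\ s+\lambda\rangle=\langle\mu-js,\ s+\lambda\rangle .
\]
By Proposition~\ref{prop:absorb}, it is a twin filling of $E_J\times S^1$ of type $\langle m-js,\ s+\ell\rangle$. From $(**)$ we get
\[
s+\ell=s'-\ell\qquad\text{and}\qquad (m-js)+2j(s+\ell)=m+js' .
\]
So the type is $\langle m+js',\ s'-\ell\rangle$, and Corollary~\ref{cor:sphere} shows that $X_{j,k}\cong S^4$.
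\end{proof}

\section{Distinguishing the tori}\label{sec:distinct}

We now write fundamental groups multiplicatively. Put $\pi=\pi_1X$, $\Gamma=\pi_1M$ and $G=\pi_1E_J$. We use two standard facts about the hyperbolic groups $\Gamma$ and $G$: their cusp subgroups are malnormal, and their outer automorphism groups are finite by Mostow--Prasad rigidity \cite{Thurston}.

\subsection{The group of $X$}

Let $Z$ be the Dehn filling of $W$ along $C$. Both $X$ and $Z$ have the group obtained from $\pi_1W$ by killing $C$, so $\pi=\pi_1Z$.

The circle action on $E_P\times S^1$ extends freely over the filling, and the quotient is $M$. Thus $Z$ is the union of a circle bundle over $M$ and $E_J\times S^1$. These pieces are aspherical, and their common boundary is $\pi_1$--injective in both. So $Z$ is a closed aspherical $4$--manifold, and
\[
\pi=A*_HB,\qquad H=\langle m,\ell,s\rangle\cong\Z^3,\qquad B=G\times\langle s'\rangle,
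\]
where $A$ is a central extension of $\Gamma$ by $\langle s\rangle\cong\Z$. In each of $A$ and $B$, the subgroup $H$ is the preimage of the cusp subgroup.

The abelianization $H_1A\cong\Z^2$ has basis $\mu,s$, and in it $m=\mu$ and $\ell=\lambda=s^{-1}$. Hence the \emph{peripheral subgroup} $\Pi\leq\pi$, the image of $\pi_1\partial X$, is
\[
\Pi=\langle\mu,s\rangle\cong\Z^2,
\]
and it maps isomorphically onto $H_1A$. The meridian of $T_{j,k}$ represents $\mu s^{-j}\in\Pi$.

\begin{lem}\label{lem:centralizers}
The centralizer of $s$ in $\pi$ is $A$, and the centralizer of $s'$ is $B$.
\end{lem}

\begin{proof}
Consider the Bass--Serre tree of the amalgam. Since $s$ is central in $A$, it fixes the vertex $A$ and all adjacent edges $aH$. The edges at a neighboring vertex $aB$ are $abH$ with $b\in B$, and $s$ fixes $abH$ if and only if $b^{-1}sb\in H$. By $(**)$ the image of $s$ in $G$ is $\ell^{-2}\neq1$, so malnormality forces $b\in H$.

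The fixed set of $s$ is therefore the star of the vertex $A$. The centralizer of $s$ preserves this star and hence fixes its center. The argument for $s'$ is the same, since its image in $\Gamma$ is $\ell^2\neq1$.
\end{proof}

\subsection{The shears do not match}

\begin{lem}\label{lem:rigid}
If $\theta$ is an automorphism of $\pi$ with $\theta(s)=s$ and $\theta(\mu)=\mu s^r$, then $r=0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:centralizers}, $\theta$ preserves $A$ and induces an automorphism of $\Gamma$. Since $\Out\Gamma$ is finite, some power $\theta^n$ with $n\geq1$ induces an inner automorphism of $\Gamma$. Compose $\theta^n$ with conjugation by an element of $A$ to obtain an automorphism $\theta'$ that induces the identity on $\Gamma$.

There is then a homomorphism $\psi:A\to\Z$ with $\psi(s)=0$ and $\theta'(a)=a\,s^{\psi(a)}$ for all $a\in A$. The maps $\theta'$ and $\theta^n$ agree on $H_1A$, so $\psi(\mu)=nr$. It follows that $\psi(m)=nr$ and $\psi(\ell)=0$. Therefore
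\[
\theta'(m)=m\,s^{nr},\qquad\theta'(\ell)=\ell,\qquad\theta'(s')=s' .
\]

By Lemma~\ref{lem:centralizers} again, $\theta'$ preserves $B$ and induces an automorphism of $G=B/\langle s'\rangle$. On the cusp subgroup it is given by $m\mapsto m\ell^{-2nr}$ and $\ell\mapsto\ell$. Some positive power of it is conjugation by an element of $G$. That element normalizes the cusp subgroup, so it lies in the cusp subgroup and acts trivially on it. Hence $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\mathcal G$ be the group of automorphisms of $\Pi$ that extend to automorphisms of $\pi$. The kernel of $\Pi\to H_1\pi$ is $\langle s\rangle$, so the elements of $\mathcal G$ have the form
\[
\mu\mapsto\mu^{\pm1}s^r,\qquad s\mapsto s^{\pm1}.
\]
By Lemma~\ref{lem:rigid}, the two signs embed $\mathcal G$ in $\{\pm1\}^2$. An element with both signs negative has trivial square, which forces $r=0$, so it is inversion. Thus either $\mathcal G$ has order at most two, or it has order four and contains inversion. In both cases its orbits on the set of pairs $\{\mu s^{-j},(\mu s^{-j})^{-1}\}$ have at most two elements.

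A homeomorphism $(S^4,T_{j,k})\to(S^4,T_{j',k'})$ takes a small punctured tubular neighborhood of one torus into one of the other, inducing an isomorphism of their fundamental groups. It takes meridian to meridian up to sign, since the meridian generates the kernel of the map to the fundamental group of the torus. So it gives an element of $\mathcal G$ that takes $\mu s^{-j}$ to $(\mu s^{-j'})^{\pm1}$. The statement follows.
\end{proof}

\subsection{The tori are prime}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that $T_{j,k}$ is the connected sum of a torus $T$ and a sphere $R$. Then $\pi=\pi_T*_{\Z}\pi_R$, where $\pi_T$ and $\pi_R$ are the groups of the complements and $\Z$ is generated by a meridian.

If both factors are larger than the amalgamated subgroup, they have infinite index in $\pi$. They are then the groups of non-compact covers of the aspherical manifold $Z$, so their fourth homology vanishes. The Mayer--Vietoris sequence gives $H_4\pi=0$, whereas $H_4\pi=H_4Z\cong\Z$.

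So one factor is infinite cyclic. It is not $\pi_T$, which contains a conjugate of $\Pi\cong\Z^2$. Hence $\pi_R\cong\Z$, and $R$ is topologically unknotted by \cite[Thm.11.7A]{FQ}.
\end{proof}

\section{Proofs of Corollary~\ref{cor:gluck} and Proposition~\ref{prop:Wh}}

\begin{proof}[Proof of Corollary~\ref{cor:gluck}]
Remove from $(S^3,K)$ a small ball inside $\nu K$ to get a knotted arc $(B^3,\kappa)$, and extend $\varphi$ by the identity. By definition,
\[
(S^4,K_\varphi)=\bigl((B^3,\kappa)\times_\varphi S^1\bigr)\cup\bigl((\partial B^3,\partial\kappa)\times D^2\bigr).
\]
Replacing a neighborhood of $K_\varphi$ by $\kappa\times D^2\times S^1\cong B^3\times S^1$ gives $(E_K\times_\varphi S^1)\cup(\partial E_K\times D^2)$. The $4$--sphere and the Gluck twist are the two surgeries on a meridian of $K$ in this manifold.

The tori $\partial V_i$ cut $E_K$ into exteriors of winding number one patterns and the exterior of $V_r$. We use the Seifert longitudes on all these tori. The mapping torus $E_K\times_\varphi S^1$ is the union of the products of these pieces with $S^1$, where the circle factors of adjacent pieces differ by a class on the common torus. The circle that bounds in $\partial E_K\times D^2$ represents $s+t\mu+y\lambda$ for some $t,y$. So the Gluck twist is a twin filling of type $\langle\mu,s+y\lambda\rangle$.

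Proposition~\ref{prop:absorb} removes the first piece and leaves a twin filling of type $\langle m,s+y\ell\rangle$. In terms of the circle factor $s'=s+am+b\ell$ of the next piece, this type is $\langle m,s'+(y-b)\ell\rangle$, which has the same form as before. After $r$ such steps Corollary~\ref{cor:sphere} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Wh}]
Suppose that $\Theta$ is an admissible diffeomorphism. The first homology of both manifolds has basis $\ell,s$, which $\Theta$ preserves. So $\Theta$ lifts to the infinite cyclic covers defined by $\ell\mapsto0$, $s\mapsto1$.

In the cover of $N^1(O)$, take a lift of $E_O\times\{-1\}$ and the image of a distant lift of $E_{\Wh}\times\{-1\}$. They cut out a compact $4$--manifold $\Omega$, whose boundary is the union of $E_{\Wh}$ and $E_O$ glued by the identity of $\partial V$ and by $f$. Since $E_O\cong V\#(S^1\times D^2)$ and $f$ preserves meridians,
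\[
\partial\Omega\cong Y_k\#(S^1\times S^2).
\]
Here $Y_k$ is surgery on the Whitehead link, with some integer coefficient $k$ on $\Wh$ and coefficient $0$ on the other component, whose meridian is $\ell$.

The manifold $N^1(O)$ has two spin structures that differ on $\ell$. Both induce spin structures on $\Omega$, so their restrictions to $Y_k$ have the same Rokhlin invariant, namely the signature of $\Omega$ modulo $16$.

Since $\e=1$, neither spin structure extends from $E_{\Wh}$ over a meridional disk of $\Wh$. So their characteristic sublinks $L$ are the single component $\Wh$ and the whole Whitehead link. The Rokhlin invariant is
\[
\sigma-L\cdot L+8\Arf(L)\pmod{16},
\]
where $\sigma$ is the signature of the linking matrix \cite[App.C]{KM}. In both cases $L\cdot L=k$. But the component $\Wh$ is unknotted in $S^3$, while the Whitehead link has Arf invariant one. This is a contradiction.
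\end{proof}

\end{document}
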